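# Exact double-Heisenberg limit of a lossy hybrid light-matter sensor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the best precision with which the dispersive coupling $a_2$ of $N$ qubits to a lossy cavity mode can be measured in a time $t$. We allow all adaptive protocols, constrain only the time-averaged photon number $\bar n$, and use the worst-case error over a fixed parameter interval. For large $N$ the optimum is $\Delta a_2=C/(N\bar nt)$, where $C$ is given by an explicit convex program. This holds at every loss rate and under arbitrary Markovian noise on the qubits. The constant does not depend on that noise and never exceeds $\pi$, so double-Heisenberg scaling persists at all times. As the number of lost photons grows, $C$ rises from an Airy-function constant to exactly $\pi$. For noiseless qubits and large particle numbers, the value $\pi$ is reached from classical input states, using a coherent pump, global rotations and collective spin measurements. As an application, we evaluate the limit for a proposed cavity gravimeter.

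## I. Introduction

Atoms in optical resonators are a standard platform for quantum sensing [1,2]. In the dispersive regime each atom shifts the cavity resonance, and each photon shifts the levels of all the atoms. A signal that changes the coupling is therefore amplified by both particle numbers.

Niezgoda *et al.* [3] quantified this effect through the quantum Fisher information (QFI). For an $N$-qubit cat state and an $n$-photon Fock state in a lossless cavity, they found the double-Heisenberg scaling $\Delta\theta\propto1/(Nn)$. For classical inputs, with or without loss, they obtained at best $1/(N\sqrt n)$ or $1/(n\sqrt N)$. Su *et al.* [4] reached double-Heisenberg scaling in the Tavis–Cummings model with squeezed light or squeezed spins, again without dissipation. Recently, selected probes were compared for a single qubit in a lossy cavity [5]. These works evaluate particular states and do not determine the optimum over all protocols.

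Two general theories bear on this optimum. For noiseless evolution, the attainable error is known beyond the QFI. It carries a factor $\pi$ when the generator is bounded [6], and an Airy-function constant when only its mean is bounded [7,8]. For noisy evolution, there are QFI bounds for adaptive protocols and a criterion for restoring Heisenberg scaling by error correction [9–11]. For example, photon loss limits the QFI for a cavity frequency to linear growth in $\bar nt$ [12]. The hybrid sensor has both dissipation and an unbounded generator, and neither theory gives its attainable error.

In this work we find that error, with its exact constant, at every loss rate. We show that double-Heisenberg scaling cannot be beaten, and that it survives photon loss together with any Markovian noise on the qubits. We also show that strong loss makes a bound on the *mean* photon number act like a hard cutoff, which fixes the constant at $\pi$. Finally, we reach this constant without nonclassical inputs.

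Section II defines the problem and states the main result. Section III treats the limits of weak and strong loss, and the pumped sensor with classical inputs. Section IV applies the results to gravimetry, and Sec. V concludes. The proofs are in the Appendices.

## II. Model and ultimate precision

We use the Hamiltonian of Ref. [3],

$$
\hat H=\hat\omega\hat n+\eta(\hat a+\hat a^\dagger),\qquad \hat\omega=-\Delta_c+a_1N+a_2\hat J_x. \tag{1}
$$

Here $\hat n=\hat a^\dagger\hat a$, $\hat J_x=\frac12\sum_i\hat\sigma_x^{(i)}$, $\eta$ is the pump amplitude and $\Delta_c$ is its detuning. The state obeys

$$
\dot{\hat\varrho}=-i[\hat H,\hat\varrho]+\kappa\mathcal D[\hat a]\hat\varrho+\mathcal L_q\hat\varrho , \tag{2}
$$

where $\mathcal D[\hat a]\hat\varrho=\hat a\hat\varrho\hat a^\dagger-\frac12\{\hat a^\dagger\hat a,\hat\varrho\}$. The term $\mathcal L_q$ is any $\theta$-independent Lindblad generator acting on the qubits alone. It may describe local, collective or correlated noise.

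The couplings $a_1$ and $a_2$ depend linearly on a parameter $\theta$, which lies in an interval $\Theta$ of length $|\Theta|$ centered at zero. Primes denote their derivatives. We assume $a_2'\neq0$ and choose the sign of $\theta$ so that $a_1'\geq0$. The signal enters as $\theta\,\hat n\hat u$, with $\hat u=a_1'N+a_2'\hat J_x$. The extreme eigenvalues of $\hat u$ are

$$
u_\pm=w\left(b\pm\tfrac12\right),\qquad w=N|a_2'|,\qquad b=a_1'/|a_2'|. \tag{3}
$$

### A. Protocols, resource and error

A protocol may use noiseless ancillas and any $\theta$-independent operations, including measurements and feedback. The lost photons are inaccessible. We limit only the *exposure*,

$$
\int_0^t\langle\hat n\rangle\,ds\leq\bar nt\qquad\text{for all }\theta\in\Theta. \tag{4}
$$

Formally, the controls consist of bounded, piecewise continuous Lindblad generators and finitely many instantaneous channels, and the Fock space is truncated at an arbitrary height. No bound below depends on this height. The bounds therefore extend to limits of such protocols, including coherent pumping.

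The QFI gives no limit under Eq. (4). The cat state of Ref. [3] has $F_Q=(w\bar nt)^2$, but using it with probability $p$ and $\bar n/p$ photons gives $(w\bar nt)^2/p$, which is unbounded. Moreover, that state determines $\theta$ only modulo $2\pi/(w\bar nt)$. We therefore use the error of an actual estimate $\tilde\theta$,

$$
\Delta^2\theta=\sup_{\theta\in\Theta}\mathbb E_\theta(\tilde\theta-\theta)^2 ,
$$

and allow biased estimators. We write $\Delta\theta_{\rm opt}$ for the infimum of $\Delta\theta$ over all protocols obeying Eq. (4).

### B. Exact limit on the sensitivity

Consider finite nonnegative measures $p_\ell$ and $q^\pm_\ell$ on the real line, $\ell=0,1,\dots$, which satisfy

$$
p_\ell=\delta_{\ell0}\,\delta(k)-\partial_k\!\left(u_+q^+_\ell+u_-q^-_\ell\right)+\kappa\,(q_{\ell-1}-q_\ell),
\qquad \sum_\ell\int q_\ell\leq\bar nt. \tag{5}
$$

Here $q_\ell=q_\ell^++q_\ell^-$ and $q_{-1}=0$.

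Equation (5) is the balance equation of a walker who starts at $k=0$ and is steered with velocities $u_\pm$, while a Poisson counter $\ell$ advances at rate $\kappa$. The measures $q^\pm_\ell$ record the time spent in each state, and $p_\ell$ is the distribution at stopping. Physically, $k$ is the accumulated phase per unit $\theta$, the walker's time is the exposure, and $\ell$ counts lost photons.

Define $C$ by the convex program

$$
\frac{C^2}{(w\bar nt)^2}=\inf_{(5)}\ \sum_\ell\int\left(\partial_k\sqrt{p_\ell}\right)^2dk. \tag{6}
$$

The integral is infinite unless $p_\ell$ has a density whose square root has a square-integrable derivative. Rescaling $k$ and $q^\pm_\ell$ shows that $C$ depends only on $b$ and on $\kappa\bar nt$, the mean number of lost photons at full exposure.

Our main result is that, for every $\kappa\geq0$ and every $\mathcal L_q$,

$$
\Delta\theta_{\rm opt}\leq\frac{C}{N|a_2'|\,\bar nt},
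\qquad
\lim_{N\to\infty}N|a_2'|\,\bar nt\,\Delta\theta_{\rm opt}=C,
\qquad 0<C\leq\pi. \tag{7}
$$

The inequality for $\Delta\theta_{\rm opt}$ holds at all $N$, $\bar n$ and $t$. The limit holds more generally as $|\Theta|w\bar nt\to\infty$ at fixed $b$ and $\kappa\bar nt$, and $\mathcal L_q$ may vary with $N$.

Appendix A shows that every protocol produces an approximate solution of Eq. (5). Appendices C and D turn every solution into a protocol. Appendix B bounds $C$.

### C. Protection against qubit noise

The qubit noise drops out because the signal is a product of a photonic and an atomic operator. Let $|\pm\rangle$ be the $N$-qubit product states with $\hat u=u_\pm$. For an integer $n_1\geq2$ and $j\in\{+,-,0\}$, define

$$
|j_L\rangle=\frac1{\sqrt2}\sum_{\sigma=\pm}|n_1\delta_{j\sigma}\rangle\otimes|\sigma\rangle\otimes|j,\sigma\rangle. \tag{8}
$$

The three factors are a Fock state, the qubits and a six-level ancilla.

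The qubits have the same reduced state in all three code words. The light has the same reduced state in $|+_L\rangle$ and $|-_L\rangle$. Only the correlation between light and qubits distinguishes these two, and the signal couples to that correlation.

We apply fast error correction, in the spirit of Refs. [9,10]. In the rescaled time $\tau=n_1s/2$, the code space then evolves as (Appendix C)

$$
\partial_\tau\hat\varrho=-i\theta[\hat u_L,\hat\varrho]+\kappa\mathcal D[\hat P]\hat\varrho,\qquad
\hat u_L={\rm diag}(u_+,u_-,0),\qquad \hat P={\rm diag}(1,1,0). \tag{9}
$$

Every jump is detected, and the exposure is $\int\langle\hat P\rangle d\tau$. We call the range of $\hat P$ *active* and its complement *idle*. A jump does not disturb an active state. In particular, $(|+_L\rangle+|-_L\rangle)/\sqrt2$ recovers the full lossless value $F_Q=(w\bar nt)^2$ of Ref. [3].

## III. Effect of cavity loss and pump

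Adding loss is an allowed control, so $\Delta\theta_{\rm opt}$ and $C$ are nondecreasing in $\kappa$. Both ends of the range can be evaluated.

### A. Lossless cavity

For $\kappa=0$, define $v(k)=k/u_+$ for $k\geq0$. For $k<0$, set $v(k)=k/u_-$ if $u_-<0$, and $v(k)=\infty$ otherwise. This is the least exposure needed to reach $k$. If $z$ is the ground-state energy of $-\partial_k^2+u_+v(k)$, then (Appendix B)

$$
C\big|_{\kappa=0}=\frac{2(z/3)^{3/2}}{b+1/2}. \tag{10}
$$

For $b=0$, $-z$ is the first zero of ${\rm Ai}'$, and $C\simeq0.792$. For $b\geq1/2$, $-z$ is the first zero of ${\rm Ai}$, and $C\simeq1.376/(b+1/2)$. These are the constants known from noiseless phase estimation [7,8]. Here they apply to adaptive protocols with noisy qubits.

### B. Lossy cavity

The lossless optimum superposes very different exposures, and loss destroys such superpositions. After $\ell$ photons have escaped, the environment knows that the exposure was close to $\ell/\kappa$. The variable $k$ is then essentially confined between $u_-\ell/\kappa$ and $u_+\ell/\kappa$. This interval has length $w\ell/\kappa$, and $a_1'$ only shifts it.

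Appendix B makes this argument quantitative. For $\kappa>0$, every protocol and every $0<\xi\leq1/4$ satisfy

$$
\left(\frac{w\bar nt\,\Delta\theta}{\pi}\right)^2\geq\frac1{(1+6\xi)^2}
-\frac{1}{4\xi^2}\exp\!\left[-\frac{\xi^2\kappa\bar nt}{2(b+1/2)^2}\right]
-\frac{\pi^2}{2\xi^4(|\Theta|w\bar nt)^2}. \tag{11}
$$

Combining this with Eq. (7) gives

$$
\Delta\theta_{\rm opt}=\frac{\pi+o(1)}{N|a_2'|\,\bar nt} \tag{12}
$$

whenever $\kappa\bar nt$ and $|\Theta|w\bar nt$ both diverge at fixed $b$. In particular, Eq. (12) is the large-exposure limit at any fixed $N$ and any $\kappa>0$. For $b=0$, loss raises the error by at most a factor $\pi/0.792\simeq4$, however long the measurement lasts.

### C. Coherent pump and classical input states

For noiseless qubits, the limit (12) needs neither ancillas nor error correction. Let $\varphi=-\Delta_c+a_1(0)N$ and $\hat d=\hat\omega-\varphi$. Pump the empty cavity with $\eta(s)=-\varphi\alpha(s)$, where $\alpha(s)\propto\sin^2(\pi s/T)$ on $[0,T]$ and $\int\alpha^2ds=E$.

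At large $\varphi$, this pulse has exposure $E[1+O(1/\varphi)]$. It acts on the qubits as

$$
\hat U=\exp\!\left(-iE\hat d+iE\hat d^{\,2}/\varphi\right), \tag{13}
$$

with an error $O(E/\varphi^2)$ that includes the effect of loss (Appendix E). At fixed $E$ the pulse gives the sensing rotation $e^{-iEa_2\hat J_x}$. For $E\propto\varphi$ it also gives one-axis twisting, as in cavity feedback squeezing [13]. Driven cavities and global rotations have been proposed before for preparing entangled probes [14]. Here the interaction that entangles the qubits is itself the unknown quantity, so it must be calibrated within the same budget.

Assume $\mathcal L_q=0$ and $a_2(\theta)\neq0$ on $\Theta$. Appendix F constructs a protocol whose inputs are the vacuum and a coherent spin state. It uses only the pulses above, global rotations, measurements of a collective spin component, and resets. At fixed $N$, $t$, $\kappa$ and $\Theta$, it achieves

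$$
\limsup_{\bar n\to\infty}\ N|a_2'|\,\bar nt\,\Delta\theta\leq\pi\left[1+O(N^{-1/4})\right]. \tag{14}
$$

By Eq. (12), for $\kappa>0$ this is optimal among all protocols, including the constant, when first $\bar n$ and then $N$ is taken large.

## IV. Application to the cavity gravimeter

The gravimeter of Ref. [3] has $N\simeq9.22\times10^5$, $\bar n\simeq5.6\times10^4$, $\kappa=25$ kHz and $b\simeq1.63$. For $t=1$ s this gives $\kappa\bar nt\simeq1.4\times10^9$. With $\xi=10^{-3}$, the exponent in Eq. (11) is about $-150$, so

$$
0.99\,\pi<C\leq\pi .
$$

The lossless formula (10) would give $C\simeq0.65$, which is too optimistic by a factor close to five.

For comparison, the lossless QFI for classical inputs found in Ref. [3] is $F_Q=\bar nt^2[4N^2a_1'^2+Na_2'^2(\bar n+1)]$. It corresponds to $\Delta\theta\simeq72/(w\bar nt)$. At equal exposure, the optimal error *with* loss is about 23 times smaller. These numbers describe the model (2), which omits free-space scattering of cavity photons. They are not a forecast for an apparatus.

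## V. Conclusions

We have found the exact large-$N$ precision limit of a dispersive light-matter sensor at fixed mean photon number. It has double-Heisenberg scaling at every loss rate and under any Markovian noise on the qubits. Its constant is given by Eq. (6) and increases to $\pi$ with the number of lost photons. Without qubit noise, classical inputs suffice to reach that value.

The results have the following limitations:

- We have evaluated $C$ explicitly only at the two ends of its range.
- The error-corrected protocols assume ideal, arbitrarily fast control.
- The classical-input protocol needs large detunings, and Eq. (4) counts intracavity photons rather than pump power.
- Noise acting jointly on light and matter, such as state-dependent scattering, can remove Heisenberg scaling at long times [9,10]. Our lower bounds remain valid under such noise if it is independent of $\theta$, but the attainability statements do not.

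## Appendix A: Lower bound for all protocols

We place the parameter in a fictitious quantum register, as in the adversary method of query complexity [15]. The register has operators $\hat\theta$ and $\hat k=i\partial_\theta$. Its initial state is

$$
\chi(\theta)=\sqrt{2/|\Theta|}\,\cos(\pi\theta/|\Theta|)\quad\text{on }\Theta,
$$

so that $\langle\hat k^2\rangle_0=\pi^2/|\Theta|^2$. The signal term becomes $\hat\theta\,\hat n\hat u$. We also add a counter $\ell$, initially zero, which the jump operator $\hat a$ raises by one. Tracing out the register and the counter gives the original protocol, with $\theta$ drawn from $\chi^2$.

**Balance equation.** The operators $\hat\Pi_+=(\hat u-u_-)/w$ and $\hat\Pi_-=1-\hat\Pi_+$ are positive, and $\hat u=u_+\hat\Pi_++u_-\hat\Pi_-$. Define

$$
q_\ell^\pm(k)=\int_0^t ds\,\big\langle\hat n\hat\Pi_\pm\otimes|k,\ell\rangle\langle k,\ell|\big\rangle_s\geq0 .
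$$

By Eq. (4), their total mass is at most $\bar nt$. Let $p_\ell(k)$ be the final joint distribution of $k$ and $\ell$.

Take $V(k,\ell)$ bounded and Lipschitz in $k$. The controls, the qubit noise and the $\theta$-independent part of $\hat H$ act on neither the register nor the counter, so they leave $\langle V\rangle$ unchanged. Since $i[\hat\theta,V]=\partial_kV$, the remaining terms give

$$
\langle V\rangle_t-\langle V\rangle_0=\sum_{\ell,\pm}\int\Big\{u_\pm\partial_kV+\kappa\big[V(k,\ell+1)-V(k,\ell)\big]\Big\}\,q^\pm_\ell\,dk. \tag{A1}
$$

This is Eq. (5) with $\delta(k)$ replaced by the initial distribution of $k$.

**Uncertainty relation.** For each outcome $\tilde\theta$, set $\hat x=\hat\theta-\tilde\theta$. For real, bounded, Lipschitz $f(k,\ell)$,

$$
0\leq(\hat x+if)(\hat x-if)=\hat x^2+f^2-\partial_kf .
$$

Summed over outcomes, $\langle\hat x^2\rangle$ is the mean squared error averaged over $\chi^2$. The final measurement does not change the distribution of $(k,\ell)$. Hence

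$$
\Delta^2\theta\geq\sum_\ell\int\left(\partial_kf-f^2\right)p_\ell\,dk. \tag{A2}
$$

**Limit.** Measure $k$ in units of $w\bar nt$ and $q_\ell^\pm$ in units of $\bar nt$. As $|\Theta|w\bar nt\to\infty$, the initial distribution of $k$ tends to $\delta(k)$.

Take a sequence of protocols that realizes the lower limit of $w\bar nt\,\Delta\theta_{\rm opt}$. All the measures have mass at most one. Along a subsequence, they therefore converge on compactly supported continuous functions, for every $\ell$. The limit obeys Eq. (5), since total mass cannot increase under this convergence. Inequality (A2) passes to the limit for every $f\in C_c^1$ that is nonzero for finitely many $\ell$.

We now use Huber's characterization of the Fisher information [16]. For a finite measure $p$, the quantity

$$
\sup_{f\in C^1_c}\frac{\left(\int\partial_kf\,dp\right)^2}{\int f^2\,dp}
$$

equals $\int(\partial_kp)^2/p\,dk$ if $p$ has an absolutely continuous density, and is infinite otherwise. Optimizing also over the scale of $f$, the supremum of the right side of (A2) is thus $\sum_\ell\int(\partial_k\sqrt{p_\ell})^2dk$. This proves $\liminf w\bar nt\,\Delta\theta_{\rm opt}\geq C$.

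## Appendix B: Limiting values of the constant

**Upper bound.** Draw a velocity $u\in[u_-,u_+]$ with density $(2/w)\sin^2[\pi(u-u_-)/w]$. Let the walker move at that velocity for a time $\bar nt$, splitting the time spent between $q^+$ and $q^-$ with weights whose mean velocity is $u$. This solves Eq. (5). Each $p_\ell$ is a Poisson weight times the same squared sine of width $w\bar nt$. The objective in Eq. (6) then equals $\pi^2/(w\bar nt)^2$, so $C\leq\pi$.

**No loss.** For $\kappa=0$, integrating Eq. (5) shows that only $p=p_0$ is nonzero. The flux $u_+q_0^++u_-q_0^-$ equals $\int_k^\infty p$ for $k>0$ and $-\int_{-\infty}^kp$ for $k<0$. The least exposure that produces this flux is $\int vp\,dk$.

By scaling, $-\partial_k^2+\lambda u_+v$ has ground-state energy $z\lambda^{2/3}$. Therefore

$$
\int(\partial_k\sqrt p)^2dk\geq\max_{\lambda>0}\left(z\lambda^{2/3}-\lambda u_+\bar nt\right)=\frac{4z^3}{27(u_+\bar nt)^2}.
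$$

At the maximizing $\lambda$, the ground state has $\langle v\rangle=\bar nt$ by the Hellmann–Feynman theorem, and it attains equality. This proves Eq. (10). Monotonicity in $\kappa$ then gives $C>0$.

**Proof of Eq. (11).** Set

$$
r=\xi w\bar nt,\qquad\mu=\frac{\xi w\kappa}{u_+^2},\qquad
k_\ell^\pm=\pm r+\frac{(u_\pm\pm\xi w)\ell}{\kappa},
$$

and define $V_\pm=\min\{1,\exp[\pm\mu(k-k_\ell^\pm)]\}$.

We first show that the braces in (A1) are nonpositive for $V_\pm$. This is clear where $V_\pm=1$. Elsewhere, put $y=\pm\mu u_\pm/\kappa$. Since $w\leq2u_+$ and $|u_-|\leq u_+$, we have $|y|\leq1/2$ and $y^2\leq\mu\xi w/\kappa$. It follows that

$$
V_\pm(k,\ell+1)\leq e^{-y-y^2}V_\pm(k,\ell)\leq(1-y)V_\pm(k,\ell).
$$

For either velocity, the transport term is at most $\kappa yV_\pm$. The two contributions therefore sum to a nonpositive number.

Let $P_{\rm out}$ be the final probability that $k\notin[k_\ell^-,k_\ell^+]$. Equation (A1) and Chebyshev's inequality for the initial event $|k|>r/2$ give

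$$
P_{\rm out}\leq\langle V_++V_-\rangle_0\leq2e^{-\mu r/2}+\frac{4\pi^2}{|\Theta|^2r^2}. \tag{B1}
$$

Next let $\nu_\ell=\pi/(k_\ell^+-k_\ell^-+2r)$, and let $\bar k_\ell$ be the midpoint of the interval. In (A2), choose $f=\nu_\ell\tan[\nu_\ell(k-\bar k_\ell)]$ inside the interval, continued by constants outside it. Inside, $\partial_kf-f^2=\nu_\ell^2$. Outside,

$$
\partial_kf-f^2=\nu_\ell^2-\frac{\nu_\ell^2}{\sin^2(\nu_\ell r)}\geq\nu_\ell^2-\frac{\pi^2}{8r^2},
$$

because $\nu_\ell r\leq\pi/4$.

Applying (A1) to $\min\{\ell,R\}$ and letting $R\to\infty$ gives $\langle\ell\rangle\leq\kappa\bar nt$. Since $\nu_\ell^2$ is convex and decreasing in $\ell$, Jensen's inequality yields

$$
\Delta^2\theta\geq\frac{\pi^2}{(1+6\xi)^2(w\bar nt)^2}-\frac{\pi^2}{8r^2}P_{\rm out}.
$$

Inserting (B1) gives Eq. (11).

## Appendix C: Error correction

Set $\eta=0$. After each short interval $ds$, check whether the photon number equals $n_1-1$.

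1. If it does, record a jump and apply the isometry $|n_1-1\rangle|j\rangle|j,j\rangle\mapsto|j_L\rangle$ for $j=\pm$.
2. If it does not, discard the qubits, measure the ancilla label $\sigma$, and apply $|n_1\delta_{j\sigma}\rangle|j,\sigma\rangle\mapsto|j_L\rangle$.

All other states occur with probability $O(ds^2)$ and are mapped into the code space arbitrarily.

We now expand one step to first order in $ds$. We have $\hat a|j_L\rangle=\sqrt{n_1/2}\,|n_1-1\rangle|j\rangle|j,j\rangle$ for $j=\pm$, and $\hat a|0_L\rangle=0$. Case 1 therefore contributes $(\kappa n_1ds/2)\hat P\hat\varrho\hat P$.

In case 2, the term $\mathcal L_q\hat\varrho$ vanishes when the qubits are traced out. Each value of $\sigma$ has weight $1/2$. In that sector, the non-Hermitian generator $-i\hat\omega\hat n-\kappa\hat n/2$ acts as

$$
n_1\left(-i\theta u_\sigma-\kappa/2\right)|\sigma_L\rangle\langle\sigma_L|,
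$$

apart from a known phase that we undo.

Summing the two cases gives Eq. (9), with an error $O(ds^2)$ per step. This error is uniform on $\Theta$ and unaffected by further ancillas, so the accumulated error vanishes as $ds\to0$. On the code space $\langle\hat n\rangle=n_1\langle\hat P\rangle/2$, which gives the stated exposure. Any finite rescaled duration fits into the time $t$ when $n_1$ is large enough.

## Appendix D: Attaining the bound

We always project estimates onto $\Theta$. A uniformly vanishing trace-norm error then does not affect the infimum of $\Delta\theta$. A vanishing excess of exposure is also harmless, since it is removed by skipping the experiment with vanishing probability.

Take a solution of Eq. (5) with finite objective. The aim is to prepare the states $\sqrt{p_\ell(k)}\,e^{-ik\theta}$, with $\ell$ known. Measuring $i\partial_k$ on them estimates $\theta$ with mean squared error $\sum_\ell\int(\partial_k\sqrt{p_\ell})^2dk$.

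For $\kappa=0$, prepare an ancilla in $\sqrt{p(k)}$. Keep its component $k$ in the code word $|({\rm sgn}\,k)_L\rangle$ for a time $v(k)$, and idle otherwise. This produces the required state with exposure $\int vp\,dk\leq\bar nt$. Truncating the times and rounding them down to a fine grid causes a vanishing error.

For $\kappa>0$ we adapt the catalytic state conversion of Belovs and Yolcu [17]. The additional requirement here is that the jump times reveal nothing about $k$.

**A Gram identity.** Between jumps, an active vector evolves with $e^{-\tau M_\theta}$, where $M_\theta=\kappa/2+i\theta\hat u_L$. Define three families of vectors:

- $|p_\theta^\ell\rangle$ is the function $e^{-ik\theta}$ in $L^2(p_\ell)$.
- $|q^\ell_\theta\rangle$ is the active vector whose $|\pm_L\rangle$ component is $e^{-ik\theta}$ in $L^2(q_\ell^\pm)$.
- $|s_\theta^0\rangle$ is a fixed unit vector, and $|s^\ell_\theta\rangle=\sqrt\kappa\,|q_\theta^{\ell-1}\rangle$ for $\ell\geq1$.

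Integrating Eq. (5) against $e^{ik(\theta-\theta')}$, and dropping the index $\ell$, gives

$$
\langle s_\theta|s_{\theta'}\rangle-\langle p_\theta|p_{\theta'}\rangle=\langle q_\theta|M_\theta^\dagger+M_{\theta'}|q_{\theta'}\rangle. \tag{D1}
$$

For a time step $h$, put $|c^\pm_\theta\rangle=(1\pm hM_\theta/2)|q_\theta\rangle$. By (D1), the families

$$
\sqrt h\,|s_\theta\rangle\oplus|c_\theta^-\rangle\qquad\text{and}\qquad\sqrt h\,|p_\theta\rangle\oplus|c_\theta^+\rangle
$$

have the same inner products. After enlarging the ancilla if necessary, a $\theta$-independent unitary $U_h$ maps the first family to the second. Moreover, $e^{-hM_\theta}|c_\theta^+\rangle=|c^-_\theta\rangle+O(h^3)$.

**One stage.** Split $|s_\theta\rangle$ evenly among $R$ idle slots, and let $T=Rh$. For each slot in turn, apply $U_h$ to that slot and the active subspace, then evolve for a time $h$. If a jump occurs, record its time and keep the state idle for the rest of the stage. This defines an isometry. Its output is the no-jump vector together with the jump amplitude as a function of time.

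Suppose first that the active subspace initially holds the extra vector $|c_\theta^-\rangle/\sqrt T$. Each step then converts one slot from $|s_\theta\rangle/\sqrt R$ into $|p_\theta\rangle/\sqrt R$, and restores the extra vector up to $O(h^3)$. At every time in $[0,T]$, the jump amplitude is $\sqrt{\kappa/T}\,[\,|q_\theta\rangle+O(h)]$. As $h\to0$, the jump time therefore factors out in a $\theta$-independent state.

By linearity, omitting the extra vector changes the output by at most its norm, which is $O(T^{-1/2})$. The copy left at the end is equally small. Finally, we merge the slots. Letting $h\to0$ and then $T\to\infty$, the stage performs

$$
|s^\ell_\theta\rangle\ \longmapsto\ |p_\theta^\ell\rangle_{\text{no jump}}\oplus|s_\theta^{\ell+1}\rangle_{\text{jump}},
$$

uniformly on $\Theta$.

**The cascade.** Run stages $0,\dots,\ell_{\max}$, and stop at the first one without a jump. The probability that all of them jump tends to $\kappa\int q_{\ell_{\max}}$, which vanishes as $\ell_{\max}\to\infty$. In that event we output any point of $\Theta$.

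The exposure equals the expected number of jumps divided by $\kappa$. It converges uniformly to $\sum_{\ell\leq\ell_{\max}}\int q_\ell\leq\bar nt$. Hence $\Delta^2\theta_{\rm opt}$ is at most the objective of any solution of Eq. (5). This completes the proof of Eq. (7).

## Appendix E: The pumped cavity

Let $|m\rangle$ be the eigenstates of $\hat J_x$, and let $\omega_m$ and $d_m$ be the corresponding values of $\hat\omega$ and $\hat d$. Starting from the vacuum, the $(m,m')$ block of the state remains proportional to $|\gamma_m\rangle\langle\gamma_{m'}|$, as in dispersive readout [18]. The coherent amplitudes obey

$$
\dot\gamma_m=-i\Omega_m\gamma_m+i\varphi\alpha,\qquad\Omega_m=\omega_m-i\kappa/2.
$$

Tracing Eq. (2) over the light shows that the pulse multiplies the qubit matrix element $\varrho_{mm'}$ by

$$
\exp\left[-i(d_m-d_{m'})\int_0^T\gamma_m\gamma_{m'}^*\,ds\right]. \tag{E1}
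$$

Since $\alpha(0)=\dot\alpha(0)=0$, repeated integration by parts gives

$$
\gamma_m=\frac{\varphi}{\Omega_m}\left[\alpha+\frac{i\dot\alpha}{\Omega_m}+O\!\left(\frac{\sqrt E}{\varphi^2}\right)\right].
$$

The error is uniform on $\Theta$ at fixed $N$, $\kappa$ and $T$. Using $\int\alpha\dot\alpha\,ds=0$, we obtain

$$
\int_0^T\gamma_m\gamma_{m'}^*\,ds=E\left[1-\frac{d_m+d_{m'}}{\varphi}+O(\varphi^{-2})\right].
$$

The terms in $\kappa$ cancel at order $1/\varphi$. Substitution in (E1) gives Eq. (13), and the case $m=m'$ gives the exposure. The residual field is discarded before the next pulse.

## Appendix F: Protocol with classical inputs

We estimate $a_2$, which is equivalent to estimating $\theta$. Fix a large $E$, and set $\varepsilon=N^{-1/4}$ and $r_l=2^l/E$. There are finitely many sensing pulses. By Eq. (13), large enough detunings make their total error $o(E^{-2})$, so we treat them as exact rotations.

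**Coarse stage.** We use iterative phase estimation with repetition numbers that vary by level [19]. Start at a level $l$ for which $r_l$ exceeds the prior range of $a_2$, and descend to $l=1$. At level $l$, with current estimate $\tilde a$, proceed as follows.

1. Polarize the qubits along $z$.
2. Apply a sensing pulse of exposure $\varepsilon/r_l$ and undo the rotation expected from $\tilde a$. The remaining angle is $\phi=\varepsilon(a_2-\tilde a)/r_l$.
3. Measure $-\hat J_y$. This gives the sum of $N$ independent signs with mean $\sin\phi$.

Repeat these steps $l$ times, and let $S$ be the mean sign, clipped to $[-\varepsilon,\varepsilon]$. Replace $\tilde a$ by $\tilde a+Sr_l/\varepsilon$, projected onto the prior range.

Suppose $|a_2-\tilde a|\leq r_l$. Then $|\sin\phi-\phi|\leq\varepsilon/6$. By Hoeffding's inequality, $|S-\sin\phi|\leq\varepsilon/3$ except with probability $2e^{-l\sqrt N/18}$. On success, the new error is at most $r_{l-1}$.

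If all levels succeed, $|a_2-\tilde a|\leq1/E$. The exposure of this stage is at most $\sum_ll\,2^{-l}\varepsilon E\leq2\varepsilon E$.

**Probe state.** We use a sine state [20], and label the symmetric eigenstates of $\hat J_x$ by $j=0,\dots,N$. Let $F(x)=\sqrt{2/(N+1)}\,\sin[\pi x/(N+1)]$ on $[0,N+1]$. For each $y\in[0,1)$, the amplitudes $\psi_j=F(j+y)$ are normalized. With $\tilde F(\phi)=\int F(x)e^{ix\phi}dx$, Parseval's identity gives

$$
\int_0^1\Big|\sum_j\psi_je^{ij\phi}\Big|^2dy=\sum_{n\in\mathbb Z}|\tilde F(\phi+2\pi n)|^2.
$$

For $|\phi|\leq\pi$ we have $|\phi|\leq|\phi+2\pi n|$. Averaging over $y$ therefore shows that some $y$ satisfies

$$
\int_{-\pi}^{\pi}\phi^2\Big|\sum_j\psi_je^{ij\phi}\Big|^2\frac{d\phi}{2\pi}\leq\int(\partial_xF)^2dx=\frac{\pi^2}{(N+1)^2}. \tag{F1}
$$

**Final stage.** Prepare this state, apply a sensing pulse of exposure $E$, and undo the expected rotation. Then apply a uniformly random known rotation about $x$, perform the discrete Fourier transform in $j$, and measure $\hat J_x$.

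This yields a phase estimate $\tilde\phi$ whose error, modulo $2\pi$, has the distribution appearing in (F1). We output $\tilde a+\arcsin(\sin\tilde\phi)/E$. The map $\arcsin(\sin\cdot)$ is 1-Lipschitz on the circle and fixes $[-1,1]$. After a successful coarse stage, the mean squared error is thus at most $\pi^2/[(N+1)E]^2$.

**Gates.** The collective rotations and $\hat J_x^2$ generate the full unitary group on the symmetric subspace, up to phases [21]. The state preparation and the Fourier transform are therefore finite products of rotations and twists $e^{i\zeta\hat J_x^2}$, with $\zeta>0$ by periodicity.

We realize each twist by a pulse of fixed duration with $\int\alpha^2ds=\zeta\varphi/\tilde a^2$, followed by the rotation that cancels its expected linear term. For any tolerance $\epsilon_0$, a sufficiently large $\varphi$, independent of $E$, makes the total gate error $O(\epsilon_0)$ when $\tilde a=a_2$. The miscalibration $|a_2-\tilde a|\leq1/E$ adds $O(1/E)$.

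These pulses cost an exposure $O(1)$ as $E\to\infty$. The final correction to $\tilde a$ is at most $\pi/(2E)$, so the gate errors change the mean squared error by $O(\epsilon_0+1/E)/E^2$.

**Total error.** If the first failure occurs at level $l$, the final error is at most

$$
r_l+\sum_{l'=1}^{l}r_{l'}+\frac{\pi}{2E}\leq3r_l .
$$

Failures therefore contribute at most

$$
\frac{18}{E^2}\sum_{l\geq1}4^le^{-l\sqrt N/18}=\frac{O(e^{-\sqrt N/18})}{E^2}
$$

to the mean squared error, for large $N$. The total exposure is at most $(1+2\varepsilon)E+O(1)$. Setting this equal to $\bar nt$, and letting $E\to\infty$ and then $\epsilon_0\to0$, proves Eq. (14).
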